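\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OPT}{\ensuremath{\mathrm{OPT}}}
\newcommand{\LEPTda}{\ensuremath{\mathrm{LEPT}_{\delta,\alpha}}}
\newcommand{\FLEPT}{\ensuremath{\mathrm{FLEPT}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}

\title{A Short Analysis of Restricted Adaptivity\\ in Stochastic Scheduling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the expected makespan of independent stochastic jobs on $m$ identical
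machines when waiting jobs can be reassigned only with a delay $\delta$, or only
at periodic times. Sagnol and Schmidt genannt Waldschmidt proved that their
policy \LEPTda{} is an $\mathcal{O}(\log\log m)$-approximation if $\delta$ is of
the order of the optimal value. We give a short proof of this theorem that uses
only means and variances. A potential function replaces their induction with
Chernoff bounds, and a counting argument controls the available machines in all
iterations at once. The proof applies to the unchanged policy, for every $m$ and
every $\alpha\geq 2$. We also give a short proof of their matching lower bound.
\end{abstract}

\section{Introduction}

When jobs of uncertain duration share a set of machines, a good schedule has to
react to the durations it observes. In applications such as the planning of
operating rooms, however, every change of plan has an organizational cost. This
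raises the question of how little adaptivity suffices to keep the machines
balanced.

We consider the problem $P\,||\,\E[C_{\max}]$. An instance has a set $\J$ of jobs
and a set $\M$ of $m$ identical machines. The processing times $P_j\geq 0$ are
independent and have finite means $\mu_j$. Jobs run without preemption, and the
makespan $C_{\max}$ is the time at which the last one completes. A policy is
\emph{non-anticipatory} if each of its decisions depends only on what has been
observed so far~\cite{MRW84}. We use the name of a policy also for its expected
makespan, and \OPT{} denotes an optimal non-anticipatory policy. A \emph{fixed
assignment policy} gives every machine a queue of jobs at time $0$ and never
changes it. Sagnol and Schmidt genannt Waldschmidt~\cite{SS21} introduced two
classes that lie between fixed and fully adaptive policies.

\begin{definition}[$\delta$-delay and $\tau$-shift policies~\cite{SS21}]
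Consider a non-anticipatory policy that assigns all jobs to machines at the outset
and may later move jobs that have not started. It is a \emph{$\delta$-delay
policy} if a job moved at time $t$ never starts before $t+\delta$. It is a
\emph{$\tau$-shift policy} if jobs are moved only at integer multiples of $\tau$.
\end{definition}

\subparagraph{Related Work}
Graham's list scheduling~\cite{G66} is a fully adaptive $2$-approximation. Fixed
assignments can be worse than \OPT{} by a factor
$\Omega(\log m/\log\log m)$~\cite{GKNS21}, although the best fixed assignment can
be approximated within a constant factor~\cite{KRT00,GKNS21}. The main theorem
of~\cite{SS21} states that a policy called \LEPTda, which is both a delay and a
shift policy, is an $\mathcal{O}(\log\log m)$-approximation for
$\delta=\mathcal{O}(\OPT)$. The same paper shows that this order is best possible,
and we know of no other proof of either result. Recently, Alem\'an Espinosa,
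Garg, Ibrahimpur, Olver and Swamy~\cite{AGIOS26} studied a different kind of
limited flexibility, in which a few machines are reserved for each job and one of
them is chosen after all processing times are revealed.

The analysis in~\cite{SS21} rests on the observation that each reassignment
roughly squares the normalized volume of waiting jobs, as long as many machines
are available. There, the volume and the number of available machines are both
compared with binomial variables by stochastic dominance. A joint induction with
Chernoff bounds then keeps them within two sequences of thresholds, and the first
and last iterations are treated separately. This is carried out for $\alpha=33$
and large $m$.

\subparagraph{Our Contribution}
We prove the main theorem of~\cite{SS21} without stochastic dominance, thresholds
for the individual iterations, or exponential tail bounds. Two observations make
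this possible.

First, the machines need not be followed from one iteration to the next. A machine
is lost only after it has worked through a whole period. The total number of lost
machines is therefore bounded by one sum of independent truncated processing
times, which does not depend on the decisions of the policy.

Second, the volume need not be controlled with high probability. If $X_k$ is the
normalized volume after $k$ of the $K$ reassignments, then exact squaring would
keep $X_k^{2^{K-k}}$ constant. The functions $x\mapsto x^q$ have second derivatives
on $[0,\frac12]$ that are bounded uniformly in $q$. So randomness increases the
expectation of this potential by at most a constant times the variance of one
step, which is $\mathcal{O}(1/m)$. Summing over the steps gives the theorem.

From~\cite{SS21} we take the policy, the squaring idea with Markov's inequality on
each machine, and the reduction to the final volume in
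Lemma~\ref{lem:makespan}. The load bound~\eqref{eq:queue} is Graham's
argument~\cite{G66}; a related bound from~\cite{SST18} is used in~\cite{SS21}.
Truncating processing times is standard in stochastic load
balancing~\cite{KRT00}. Comparing a random process with a deterministic one by a
Taylor expansion in each step is also a known technique, in the spirit of
Lindeberg's replacement method. It yields the $\mathcal{O}(1/N)$ error bounds for
mean field approximations of Gast~\cite{Gas17} and of Gast, Latella and
Massink~\cite{GLM18}. What we add is the choice of the potential and its
combination with the count of lost machines. Everything we need is proved below
from Markov's and Chebyshev's inequalities and elementary calculus.

\subparagraph{Organization}
Section~\ref{sec:upper} contains the complete proof of the main theorem.
Section~\ref{sec:lower}, which is independent of it, proves the matching lower
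bound for both classes of policies. We close with some remarks in
Section~\ref{sec:conclusion}.

\section{Upper Bound}\label{sec:upper}

This section proves the following explicit form of~\cite[Theorem~2.1]{SS21}. The
policy is recalled in Definition~\ref{def:policy}. Its number of reassignments,
called $k^*+1$ in~\cite{SS21}, is
\[
K:=\left\lfloor\log_2\left(\tfrac23\log_2 m+1\right)\right\rfloor+3 .
\]
We only use that $K\geq3$, $2^K\geq\log_2 m$ and $K=\mathcal{O}(\log\log m)$.

\begin{theorem}\label{thm:main}
For all $m\geq1$, $\alpha\geq2$ and $\delta>0$,
\[
\LEPTda\leq (K+1)\,\delta+(4\alpha K+1)\,\OPT .
\]
In particular, for all constants $\alpha\geq2$ and $\kappa>0$, the policy
\LEPTda{} with $\delta=\kappa\cdot\OPT$ is an
$\mathcal{O}(\log\log m)$-approximation.
\end{theorem}

We first describe the policy and bound its makespan in terms of the volume that is
still waiting at the last reassignment. The rest of the section estimates this
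volume.

\begin{definition}[The assignment \FLEPT]
Given a set of jobs and a non-empty set of machines, \FLEPT{} starts with empty
queues and considers the jobs in non-increasing order of $\mu_j$. It appends each
job to a queue whose total expected processing time is currently smallest.
\end{definition}

\begin{definition}[Policy \LEPTda~\cite{SS21}]\label{def:policy}
Let $T:=2\max\{\frac1m\sum_{j}\mu_j,\ \max_j\mu_j\}$ and
$\tau_k:=k(\delta+\alpha T)$. In iteration $0$, the jobs $\J_0:=\J$ are assigned
to the machines $\M_0:=\M$ by \FLEPT, and processing begins at time $0$. For
$k=1,\dots,K$, let $\J_k$ be the set of jobs not started before $\tau_k$. Let
$\M_k$ be the set of machines in $\M_{k-1}$ that have completed their queue of
iteration $k-1$ by time $\tau_k$. In iteration $k$, at time $\tau_k$, the jobs
$\J_k$ are reassigned to the machines $\M_k$ by \FLEPT. These machines process
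their new queues without idling from time $\tau_k+\delta$ on.
\end{definition}

The case $\M_k=\emptyset$ is not specified in~\cite{SS21}, and we then leave the
queues as they are. Our proof works for any rule that keeps some machine working
from time $\tau_K+\delta$ until all jobs are completed.

Let $W_k:=\sum_{j\in\J_k}\mu_j$ be the \emph{volume} waiting at time $\tau_k$. Let
$\F_k$ denote the history up to the reassignment of iteration $k$; it determines
$\J_k$, $\M_k$ and the new queues. No job of $\J_k$ has been started in this
history. Hence, given $\F_k$, the processing times of these jobs are still
independent and have their original distributions.

Every schedule has makespan at least $\max_jP_j$ and at least $\frac1m\sum_jP_j$.
Taking expectations gives
\begin{equation}\label{eq:opt}
\E[\max\nolimits_jP_j]\leq\OPT\qquad\text{and}\qquad T\leq2\,\OPT .
\end{equation}

\begin{lemma}\label{lem:makespan}
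$\LEPTda\leq\tau_K+\delta+\OPT+\E[W_K]$.
\end{lemma}

\begin{proof}
All jobs outside $\J_K$ are completed by time $\tau_K+\delta+\max_jP_j$. From then
until the end of the schedule, some job of $\J_K$ is always running. Thus
$C_{\max}\leq\tau_K+\delta+\max_jP_j+\sum_{j\in\J_K}P_j$. The last sum has
conditional expectation $W_K$ given $\F_K$, and the claim follows
from~\eqref{eq:opt}.
\end{proof}

The heart of the proof is the following estimate.

\begin{lemma}\label{lem:volume}
If $\alpha\geq2$, then $\E[W_K]\leq K\alpha T$.
\end{lemma}

Before proving it, we note that it gives the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:makespan} and~\ref{lem:volume},
$\LEPTda\leq(K+1)\delta+2K\alpha T+\OPT$. Now use $T\leq2\,\OPT$.
\end{proof}

We turn to Lemma~\ref{lem:volume}. It is trivial if $T=0$, so we choose the unit
of time such that $\alpha T=1$. For $k<K$, every machine of $\M_k$ then has at
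least one unit of time to work on its queue before $\tau_{k+1}$. Moreover,
$W_0\leq mT/2\leq m/4$ because $\alpha\geq2$. Define
\[
X_k:=\frac{2W_k}{m}\in\left[0,\tfrac12\right]
\qquad\text{and the event}\qquad
A_k:=\left\{|\M_k|\geq\frac m2\right\}.
\]
Both are determined by $\F_k$, and $A_{k+1}\subseteq A_k$. We first count the
machines lost in all iterations together.

\begin{lemma}\label{lem:machines}
$\Pro(A_K)\geq1-\frac4m$.
\end{lemma}

\begin{proof}
Let $Z:=\sum_{j\in\J}\min\{P_j,1\}$. A machine in $\M_k\setminus\M_{k+1}$ has been
busy for at least one unit of time, so the jobs started on it contribute at least
$1$ to $Z$. Every job is started on only one machine, hence $m-|\M_K|\leq Z$. The
summands of $Z$ are independent and lie in $[0,1]$, so
$\Var[Z]\leq\E[Z]\leq W_0\leq m/4$. By Chebyshev's inequality,
\[
\Pro\left(Z>\frac m2\right)\leq\frac{m/4}{(m/4)^2}=\frac4m. \qedhere
\]
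\end{proof}

Next we bound the mean and the variance of a single iteration.

\begin{lemma}\label{lem:step}
Let $0\leq k<K$. On the event $A_k$,
\[
\E[X_{k+1}\mid\F_k]\leq X_k^2
\qquad\text{and}\qquad
\Var[X_{k+1}\mid\F_k]\leq\frac1{4m}.
\]
\end{lemma}

\begin{proof}
Condition on $\F_k$ and let $\ell:=W_k/|\M_k|$, so that $\ell\leq X_k$. For
$i\in\M_k$, let $Y_i$ be the sum of $\mu_j$ over the jobs in the queue of $i$ that
are not started before $\tau_{k+1}$. Then $W_{k+1}=\sum_iY_i$, and the $Y_i$ are
independent because the queues are disjoint.

Suppose that the queue of $i$ consists of the jobs $j_1,\dots,j_r$, in this order,
where $r\geq2$; otherwise $Y_i=0$. When $j_r$ was appended, this queue had the
smallest expected load, which is at most the average $\ell$. Since
$\mu_{j_r}\leq\mu_{j_1}$, we get
\begin{equation}\label{eq:queue}
\mu_{j_2}+\dots+\mu_{j_r}\ \leq\ \mu_{j_1}+\dots+\mu_{j_{r-1}}\ \leq\ \ell .
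\end{equation}
Job $j_1$ always starts before $\tau_{k+1}$, so $Y_i\leq\ell$. Furthermore,
$Y_i>0$ requires $P_{j_1}+\dots+P_{j_{r-1}}\geq1$, which has probability at most
$\ell$ by Markov's inequality. Hence $\E[Y_i]\leq\ell^2$ and
$\Var[Y_i]\leq\E[Y_i^2]\leq\ell^3$. Summing over $i$ and using
$|\M_k|\,\ell=\frac m2X_k$, we obtain
\[
\E[X_{k+1}]\leq\frac2m|\M_k|\,\ell^2=X_k\ell\leq X_k^2,
\qquad
\Var[X_{k+1}]\leq\frac4{m^2}|\M_k|\,\ell^3\leq\frac{2X_k^3}{m}\leq\frac1{4m}.
\qedhere
\]
\end{proof}

The bound on the mean cannot be iterated on its own, because $\E[X_k^2]$ may
exceed $\E[X_k]^2$. The variance bound lets us extend it to all powers of
$X_{k+1}$ with the same small error, and in that form it can be iterated.

\begin{proof}[Proof of Lemma~\ref{lem:volume}]
Let $q\geq1$ be an integer. On $[0,\frac12]$, half the second derivative of
$x\mapsto x^q$ is at most $\binom q2 2^{2-q}\leq4$. By Taylor's theorem,
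\[
x^q\leq a^q+qa^{q-1}(x-a)+4(x-a)^2\qquad\text{for all }x,a\in[0,\tfrac12].
\]
Take $x=X_{k+1}$ and $a=\E[X_{k+1}\mid\F_k]$. The linear term has conditional mean
zero, so Lemma~\ref{lem:step} gives
\begin{equation}\label{eq:powers}
\E[X_{k+1}^q\mid\F_k]\leq X_k^{2q}+\frac1m\qquad\text{on }A_k .
\end{equation}
Now consider the potential
\[
\Phi_k:=X_k^{2^{K-k}}\cdot\mathbf{1}_{A_k},\qquad k=0,\dots,K .
\]
As $A_{k+1}\subseteq A_k$, inequality~\eqref{eq:powers} with $q=2^{K-k-1}$ yields
$\E[\Phi_{k+1}]\leq\E[\Phi_k]+\frac1m$. Since $\Phi_0\leq2^{-2^K}\leq\frac1m$, it
follows that $\E[\Phi_K]\leq\frac{K+1}m$. Finally, $X_K=\Phi_K$ on $A_K$, and
$X_K\leq\frac12$ always. Lemma~\ref{lem:machines} therefore gives
\[
\E[W_K]=\frac m2\,\E[X_K]
\leq\frac m2\left(\frac{K+1}m+\frac12\cdot\frac4m\right)=\frac{K+3}2\leq K .
\qedhere
\]
\end{proof}

\section{Lower Bound}\label{sec:lower}

Means and variances also suffice for the lower bounds of~\cite[Section~3]{SS21}.
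We use the instance $I_N$ from that paper. It has $Nm$ jobs, each of length $1$
with probability $1/N$ and of length $0$ otherwise. As jobs can have length $0$,
we make explicit that a shift policy reassigns once at each permitted time, before
it starts any job at that time.

\begin{theorem}\label{thm:lower}
Let $0<\delta\leq1$ and $N\geq2m^{1/4}$. If $\Pi$ is a $\delta$-delay policy or a
$\delta$-shift policy for $I_N$, then
\[
\frac{\Pi}{\OPT}\geq\left(\frac12-o(1)\right)\delta\log_2\log_2m ,
\]
where the $o(1)$ term depends only on $m$.
\end{theorem}

The proof in~\cite{SS21} reduces to $\delta=1$ and determines an optimal policy
before it shows that the number of waiting jobs decreases at most quadratically.
We keep its description of the queues by geometric random variables, but bound an
arbitrary policy directly.

Let $\Lambda_k$ be the fraction of jobs not started before time $k\delta$. In this
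section, $\F_k$ is the history before time $k\delta$, together with the
reassignment at time $k\delta$ if $\Pi$ is a shift policy. For both kinds of
policy, a job that starts in $[k\delta,(k+1)\delta)$ does so on the machine to
which it is assigned at the end of $\F_k$.

\begin{lemma}\label{lem:lowerstep}
If $\Lambda_k\geq m^{-1/4}$, then
$\Pro\left(\Lambda_{k+1}<\Lambda_k^2/32\mid\F_k\right)\leq1024\,m^{-1/4}$.
\end{lemma}

Granting the lemma for the moment, we derive the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $m$ be large, $L:=\lfloor\log_2(\frac1{20}\log_2m)\rfloor$ and
$\gamma_k:=32^{1-2^k}$. Then $\gamma_0=\Lambda_0=1$,
$\gamma_{k+1}=\gamma_k^2/32$, and $\gamma_k\geq m^{-1/4}$ for $k\leq L$. By
Lemma~\ref{lem:lowerstep} and the union bound, $\Lambda_L\geq\gamma_L>0$ with
probability at least $1-1024\,L\,m^{-1/4}=1-o(1)$. In that case
$C_{\max}\geq L\delta$. On the other hand, list scheduling starts every job by
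time $\frac1m\sum_jP_j$, so $\OPT\leq\E[\frac1m\sum_jP_j]+1=2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lowerstep}]
Condition on $\F_k$ and write $\lambda:=\Lambda_k$. Let $r_i$ be the number of
waiting jobs assigned to machine $i$. The average of these numbers is
$r:=\lambda N\in[2,N]$.

The waiting jobs are i.i.d., so we may generate their lengths as they start. Give
each machine $i$ an independent infinite sequence of independent
$\operatorname{Bernoulli}(1/N)$ variables, and let each job started on $i$ take the
next entry as its length. The position $G_i$ of the first $1$ is geometric with
mean $N$. Since $\delta\leq1$, a job of length $1$ blocks its machine for the rest
of the interval $[k\delta,(k+1)\delta)$. Machine $i$ thus starts at most
$S_i:=\min\{r_i,G_i\}$ jobs in this interval, and
\[
\Lambda_{k+1}\geq Y:=\lambda-\frac1{Nm}\sum_{i\in\M}S_i .
\]
We have $\E[S_i]=N\left(1-(1-\frac1N)^{r_i}\right)$. By convexity of
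$s\mapsto(1-\frac1N)^s$, followed by Taylor's theorem for $p\mapsto(1-p)^r$,
\[
\E[Y]\geq\frac rN-1+\left(1-\frac1N\right)^r
\geq\frac{r(r-1)}{2N^2}\left(1-\frac1N\right)^{r-2}\geq\frac{\lambda^2}{16}.
\]
The last step uses $r-1\geq r/2$ and
$(1-\frac1N)^{r-2}\geq(1-\frac1N)^N\geq\frac14$. The $S_i$ are independent and
$\E[S_i^2]\leq r_i\,\E[G_i]=r_iN$, so $\Var[Y]\leq\lambda/m$. Chebyshev's
inequality now gives
\[
\Pro\left(Y<\frac{\lambda^2}{32}\right)\leq\frac{1024}{m\lambda^3}
\leq1024\,m^{-1/4}. \qedhere
\]
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The $\mathcal{O}(\log\log m)$ guarantee of \LEPTda{} follows from one count of the
lost machines, the mean and variance of one iteration, and a telescoping
potential. The processing times need only have finite means, because the
variances in the proof are those of bounded quantities. The comparison with
\OPT{} uses only~\eqref{eq:opt}, so the guarantee also holds against a scheduler
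that knows all processing times in advance.

Our arguments do not address the question, raised in~\cite{SS21}, of whether a
constant factor is achievable when $\delta$ or $\tau$ is
$\mathcal{O}(\OPT/\log\log m)$. It would also be interesting to know whether a
similar potential is useful for related or unrelated machines.

\begin{thebibliography}{10}

\bibitem{AGIOS26}
David Alem\'an Espinosa, Naveen Garg, Sharat Ibrahimpur, Neil Olver, and Chaitanya
Swamy.
\newblock Stochastic load balancing with machine reservations.
\newblock arXiv:2607.25183, 2026. Preliminary version in IPCO 2026.

\bibitem{Gas17}
Nicolas Gast.
\newblock Expected values estimated via mean-field approximation are
$1/N$-accurate.
\newblock {\em Proceedings of the ACM on Measurement and Analysis of Computing
Systems}, 1(1), 2017.

\bibitem{GLM18}
Nicolas Gast, Diego Latella, and Mieke Massink.
\newblock A refined mean field approximation of synchronous discrete-time
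population models.
\newblock arXiv:1807.08585, 2018.

\bibitem{G66}
Ronald~L. Graham.
\newblock Bounds for certain multiprocessing anomalies.
\newblock {\em Bell System Technical Journal}, 45(9):1563--1581, 1966.

\bibitem{GKNS21}
Anupam Gupta, Amit Kumar, Viswanath Nagarajan, and Xiangkun Shen.
\newblock Stochastic load balancing on unrelated machines.
\newblock {\em Mathematics of Operations Research}, 46(1):115--133, 2021.

\bibitem{KRT00}
Jon Kleinberg, Yuval Rabani, and \'Eva Tardos.
\newblock Allocating bandwidth for bursty connections.
\newblock {\em SIAM Journal on Computing}, 30(1):191--217, 2000.

\bibitem{MRW84}
Rolf~H. M\"ohring, Franz~Josef Radermacher, and Gideon Weiss.
\newblock Stochastic scheduling problems I: General strategies.
\newblock {\em Zeitschrift f\"ur Operations Research}, 28(7):193--260, 1984.

\bibitem{SS21}
Guillaume Sagnol and Daniel Schmidt genannt Waldschmidt.
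\newblock Restricted adaptivity in stochastic scheduling.
\newblock In {\em 29th Annual European Symposium on Algorithms}, volume 204 of
{\em LIPIcs}, pages 79:1--79:14, 2021. Numbering refers to arXiv:2106.15393.

\bibitem{SST18}
Guillaume Sagnol, Daniel Schmidt genannt Waldschmidt, and Alexander Tesch.
\newblock The price of fixed assignments in stochastic extensible bin packing.
\newblock In {\em International Workshop on Approximation and Online Algorithms},
pages 327--347. Springer, 2018.

\end{thebibliography}

\end{document}
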